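\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\T{{\mathcal T}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\Eu{{\mathsf E}}
\def\ii{\sqrt{-1}}
\def\p{\partial}
\def\Hom{\mathrm{Hom}}
\def\Stab{\mathrm{Stab}}
\def\diag{\mathrm{diag}}
\def\Tr{\mathrm{Tr}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title[Non-existence of global flat structures]
{Non-existence of global flat structures on spaces of stability
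conditions and period domains of wild type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space of stability conditions on a triangulated category with a full
exceptional collection is expected to carry a flat (Frobenius) structure whose
deformed flat coordinates are the central charges. We prove that this structure,
which exists where the exceptional objects are stable with widely separated
phases, does not extend to the connected component when the symmetrized Euler
form is connected, indefinite and of rank at least three. This covers the
projective plane and all isolated hypersurface singularities which are neither
simple nor simple elliptic. We also prove that the expanded symmetric domain of
type IV has no flat structure which is invariant under the Weyl group and induces
the invariant form. This disproves the conjectural picture for the fourteen
exceptional unimodular singularities.
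\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W=(a,b,c;h)$ be a {\it regular system of weights}, so that a general
polynomial $f_W$ of degree $h$ in three variables of weights $a,b,c$ has an
isolated critical point. The singularity is simple if the {\it smallest
exponent} $\varepsilon_W=a+b+c-h$ is positive, and simple elliptic if
$\varepsilon_W=0$. K.~Saito's theory of primitive forms \cite{S1} equips the
unfolding space of $f_W$ with a germ of a {\it flat structure}, now also called
a Frobenius structure \cite{D1}. For $\varepsilon_W\ge 0$ this germ is part of a
global flat structure on the orbit space of a Weyl group \cite{S2,S3}. It has
been a basic problem to find the corresponding global space for
$\varepsilon_W<0$ (see \cite{S4}).

Kajiura, Saito and Takahashi \cite{KST} constructed a full strongly exceptional
collection in the category $\T_W$ of graded matrix factorizations of $f_W$ for
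the twenty two systems $W$ with $\varepsilon_W=-1$ and genus zero. Fourteen of
them define the exceptional unimodular singularities. In those cases $K_0(\T_W)$
is a root lattice with two negative squares, whose Weyl group $\W$ acts on the
expanded symmetric domain $\B$ of type IV. The introduction of \cite{KST} puts
forward the conjectural picture that $\B/\W$ carries a flat structure and is the
space of stability conditions on $\T_W$.

Behind this is a general expectation of Takahashi \cite{T} and Bridgeland
\cite{B2,B3}. The space $\Stab(\T)$ of a category $\T$ with a full exceptional
collection should carry the flat structure of the mirror singularity, or of
quantum cohomology, and the central charges should be the oscillatory integrals.
This is known for quivers of type $A$ and affine type $A$ \cite{BQS,HKK}. For
the generalized Kronecker quivers, a flat structure on a manifold isomorphic to
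$\Stab(\T)$ was constructed in \cite{IOST}.

The present paper shows that both expectations fail beyond the semi-definite
case. Call an Euler matrix $S$ {\it wild} if the diagram of $S+{}^tS$ has a
connected component which is indefinite and has at least three vertices. If a
flat structure has Stokes matrix $S$, its oscillatory integrals transport it to
a region of $\Stab(\T)$ in which the exceptional objects are stable with widely
separated phases. The first main theorem (Theorem \ref{thm:stab}) states that,
{\it for wild $S$, the transported structure does not extend to the connected
component of $\Stab(\T)$, even after an analytic subset is removed}. The second
(Theorem \ref{thm:domain}) states that {\it $\B/\W$ has no generically
semisimple flat structure whose intersection form is the invariant form and whose
Euler field is radial}.

\medskip
We add some comments on the scope of these theorems and on earlier work.

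1. Theorem \ref{thm:stab} applies to the categories of \cite{KST}, to all
isolated hypersurface singularities other than the simple and the simple
elliptic ones, to connected wild acyclic quivers with at least three vertices,
and to Fano manifolds of dimension at least two with a full exceptional
collection (Corollary \ref{cor:examples}). It concerns the identification for
which the exceptional objects are semistable far along the Euler flow, as in the
noncommutative minimal model program \cite{HL,KRZ}. It does not exclude an
abstract isomorphism $\Stab(\T)\simeq\C^n$, nor flat structures related to
central charges in another way, such as those of \cite{BSS}. We do not prove a
converse in the semi-definite case.

2. The obstruction is a divisor $\D$ along which the metric of the analytically
continued flat structure degenerates or has a pole. We show that a loop around
$\D$ forces the canonical coordinates to be multivalued on $\Stab(\T)$, and that
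$\D$ is not empty in the wild case (Theorem \ref{thm:collision}). In rank three
the latter is a statement on zeros and poles of Painlev\'e VI transcendents; see
Guzzetti \cite{G2} and Eremenko, Gabrielov and Hinkkanen \cite{EGH} for closely
related results. Our argument in arbitrary rank starts from the description of
colliding poles by an inner and an outer system, as in Jimbo \cite{J}. It uses
all integral shifts of the intermediate exponent together, as does the series of
Gamayun, Iorgov and Lisovyy \cite{GIL}.

3. Theorem \ref{thm:domain} involves no category and no choice of
identification. It implies that the primitive vector field of an exceptional
unimodular singularity is not the germ of a meromorphic automorphic vector field
on $\B$ (Corollary \ref{cor:fourteen}). The reason is that the mirrors
accumulate on the boundary of $\B$ and trap the trajectories of any invariant
vector field, while the trajectories of a unit field have to leave $\B$.

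\medskip
The paper is organized as follows. Section \ref{sec:prep} recalls semisimple
flat structures and the stability conditions attached to exceptional
collections. Section \ref{sec:wild} shows that a wild matrix can be mutated to
have a large entry. Section \ref{sec:collision} proves that such an entry
produces the divisor $\D$. The main theorems and their consequences are stated
in section \ref{sec:main}, and the theorems are proved in section
\ref{sec:proof}.

\section{Flat structures and stability conditions}\label{sec:prep}

\subsection{Semisimple flat structures}\hfill

We refer to \cite[Lecture 3]{D1} and \cite[Lectures 3--5]{D2} for this
subsection and the next. A flat structure of rank $n$ and charge $d$ consists of
a flat metric $\eta$, a product $\circ$, a flat unit field $e$ and an Euler
field $\Eu$. {\it All flat structures in this paper are generically semisimple.}
Near a point where the eigenvalues $u_1,\dots,u_n$ of $\Eu\circ$ are distinct,
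they are coordinates, the fields $\p_i=\p/\p u_i$ are orthogonal idempotents,
and
\begin{equation}\label{canonical}
e=\sum_i\p_i,\quad \Eu=\sum_iu_i\p_i,\quad
\eta=\sum_i\psi_i^2\,du_i^2,\quad g=\sum_i\frac{\psi_i^2}{u_i}\,du_i^2 .
\end{equation}
Here $e\psi_i=0$ and $\Eu\psi_i=-\frac d2\psi_i$. The metric $g$, called the
{\em intersection form}, is flat where it is defined.

Put $\gamma_{ij}:=\p_j\psi_i/\psi_j$ for $i\ne j$, and let $V$ be the
skew-symmetric matrix with entries $(u_j-u_i)\gamma_{ij}$. Let $\Psi$ be the
matrix which converts components in a flat frame into components in the frame
$(\p_i/\psi_i)_i$. It satisfies a linear differential system whose coefficients
are linear in the $\gamma_{ij}$. With the diagonal matrix units $\Pi_i$, put
\[
A_i:=-\Psi^{-1}\Pi_i\left(\tfrac12+V\right)\Psi .
\]
The trace of $A_i$ is $-\frac12$ and its image is spanned by $\p_i$. Hence
\begin{equation}\label{psi}
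\psi_i^2=\eta(e,x)^2/\eta(x,x)\qquad
\text{for any $x\ne0$ in the image of $A_i$}.
\end{equation}
Let $\CC$ be the universal covering of
$\{u\in\C^n\mid u_i\ne u_j \text{ for } i\ne j\}$.

\begin{prop}[Dubrovin, using theorems of Malgrange and Miwa]
The functions $\psi_i$ continue to meromorphic functions on $\CC$. The following
system is integrable$:$
\begin{equation}\label{GM}
dX=\sum_iA_i\,d\log(\lambda-u_i)\cdot X .
\end{equation}
\end{prop}

\begin{defn}
Let $\D\subset\CC$ be the union of the zero and polar divisors of
$\psi_1,\dots,\psi_n$. We call the flat structure {\em complete} if
$\D=\emptyset$.
\end{defn}

The set $\D$ is invariant under the dilations $u\mapsto e^\tau u$, $\tau\in\C$.
For a complete flat structure, $V$, $\Psi^{\pm1}$ and the $A_i$ are holomorphic
on $\CC$.

\subsection{Stokes bases}\hfill

Let $\nabla$ be the Levi-Civita connection of $\eta$. A {\em deformed flat
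coordinate} is a function $Z$ such that $eZ=Z$ and
$\nabla dZ(x,y)=dZ(x\circ y)$ for all tangent vectors $x,y$. These functions
form a local system of rank $n$ on $\CC\setminus\D$. For a singularity they are
the oscillatory integrals of the primitive form. Put $Y_Z:=(\p_iZ/\psi_i)_i$.
Then $Y_Z(zu)$ solves $dY/dz=(\diag(u_i)+V/z)Y$, and the pairing
\[
\chi(Z,Z'):={}^tY_Z(e^{\pi\ii}u)\,Y_{Z'}(u)
\]
does not depend on $u$.

The {\em walls} $\im u_i=\im u_j$ cut $\CC$ into {\em chambers}. In a given
chamber we number the coordinates so that $\im u_1<\dots<\im u_n$. The
{\em Stokes basis} $Z_1,\dots,Z_n$ of the chamber is characterized by the
condition that $e^{-zu_j}Y_{Z_j}(zu)$ tends to the $j$-th unit vector as
$z\to\infty$ with $|\arg z|\le\pi/2$. It is single-valued on the complement of
$\D$ in the chamber.

\begin{prop}[\cite{D2,BJL}]\label{prop:stokes}
The Stokes bases have the following properties.
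\begin{itemize}
\item[(i)] The {\em Stokes matrix} $S=(s_{ij})$, $s_{ij}:=\chi(Z_i,Z_j)$, is
upper triangular with $s_{ii}=1$.
\item[(ii)] As $R\to+\infty$, locally uniformly in the chamber away from $\D$,
\begin{equation}\label{asymptotic}
Z_j(Ru)=R^{-d/2}e^{Ru_j}\bigl(\psi_j(u)+o(1)\bigr).
\end{equation}
\item[(iii)] Let $u^*\notin\D$ be a boundary point of the chamber lying only on
the wall $\im u_i=\im u_{i+1}$. Write $\{i,i+1\}=\{l,m\}$ with
$\re u^*_l<\re u^*_m$. Then \eqref{asymptotic} holds uniformly in a full
neighborhood of $u^*$. The Stokes basis across the wall is obtained by replacing
$Z_m$ by $Z_m-s_{i,i+1}Z_l$ and exchanging the two positions.
\item[(iv)] Let $M_j$ be the monodromy of \eqref{GM} around $\lambda=u_j$,
defined by the cuts $u_j+\R_{\le0}$. Then $M_j$ is a reflection, and
$\Tr\bigl((M_i-1)(M_j-1)\bigr)=s_{ij}^2$ for $i<j$.
\end{itemize}
\end{prop}

Statement (iii) is the usual Stokes phenomenon. Near $u^*$ the two bases are
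those attached to the half-plane $|\arg z|\le\pi/2$ turned slightly in either
direction. They differ by a multiple of the subdominant solution, and (i)
determines the multiple.

\subsection{Stability conditions attached to exceptional collections}\hfill

Let $\T$ be a $\C$-linear enhanced triangulated category of finite type, with
translation functor $T$ and Euler pairing $\chi$. Let $\E=(E_1,\dots,E_n)$ be a
full exceptional collection. Its {\em Euler matrix} is $(\chi(E_i,E_j))$. We
denote by $\Stab(\T)$ the space of stability conditions with the support
property on $K_0(\T)\simeq\Z^n$. The central charge is a local isomorphism
$\Stab(\T)\to\Hom(K_0(\T),\C)$ \cite{B1}.

Let $w\in\C^n$ be such that all gaps $\im(w_{j+1}-w_j)$ exceed a constant
depending on $\E$. Define $k_j\in\Z$ by $\im w_j\in\pi(k_j,k_j+1]$. There are no
morphisms of degree $\le1$ between different objects $T^{-k_j}E_j$. So they are
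the simple objects of a semisimple heart \cite[Lemma 3.14]{Ma}. Hence there is a
unique stability condition
\[
\sigma(\E,w)\in\Stab(\T)
\]
for which $E_j$ is semistable with central charge $e^{w_j}$ and phase
$\im w_j/\pi$. Its only stable objects are the translates of the $E_j$, and
$w\mapsto\sigma(\E,w)$ is a holomorphic open embedding.

Fix $\{l,m\}=\{i,i+1\}$ and put $s:=\chi(E_i,E_{i+1})$. Let $\E'$ be the
collection obtained by mutating $E_m$ through $E_l$. Thus $E'_m$ is the fiber of
$E_m\to\Hom^\bullet(E_m,E_l)^*\otimes E_l$ if $m=i$, and the cone of
$\Hom^\bullet(E_l,E_m)\otimes E_l\to E_m$ if $m=i+1$. The two objects exchange
their positions, but we let them keep their indices. We have
$[E'_m]=[E_m]-s[E_l]$. Accordingly, for $\re(w_m-w_l)\gg0$ we define $w'$ by
\[
w'_m:=w_m+\log(1-se^{w_l-w_m}),\qquad w'_j:=w_j\quad(j\ne m).
\]

\begin{lem}\label{lem:wall}
Let $K$ be a sufficiently large integer. Suppose that
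$\im w_j\in\pi(\Z+\frac12)$ for all $j$, that $\re(w_m-w_l)\ge K$, and that
\[
\im(w_{i+1}-w_i)=\pi K,\qquad \im(w_{j+1}-w_j)\ge2\pi K\quad(j\ne i).
\]
Move $w_l$ vertically until $\im(w_{i+1}-w_i)=-\pi K$, and call the end point
$v\in\C^n$. Then the resulting path of central charges $E_j\mapsto e^{w_j}$
lifts to a path in $\Stab(\T)$ from $\sigma(\E,w)$ to $\sigma(\E',v')$.
\end{lem}

\begin{proof}
We use two facts on a heart of finite length with $n$ simple objects, one of
which, $P$, has no self-extensions. First, the tilt at $P$ which contains $TP$
has finite length. Its other simple objects are the fibers of
$F\to\Hom(F,TP)^*\otimes TP$, where $F\ne P$ is simple
\cite[Proposition 5.4]{KQ}. Second, suppose that the central charge of $P$
crosses the positive real axis downward while those of the other simple objects
stay in the upper half plane. Then the stability condition moves continuously
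and its heart changes by this tilt \cite[Lemma 5.5]{B2}.

Passing to the opposite category if necessary, we assume $l=i+1$. Starting from
$F_{k_i+K}:=T^{-k_i}E_i$, define $F_{k-1}$ as the fiber of
\[
F_k\longrightarrow\Hom(F_k,T^{1-k}E_l)^*\otimes T^{1-k}E_l .
\]
For $|k-k_i|\le K$ and $j\ne i,i+1$, we have $\Hom(T^{-k_j}E_j,T^{1-k}E_l)=0$.
This follows from semiorthogonality if $j>i+1$, and from $1-k+k_j\le1-K$ if
$j<i$. By the first fact, for each such $k$ there is a heart $\A_k$ with simple
objects $F_k$, $T^{-k}E_l$ and $T^{-k_j}E_j$ $(j\ne i,i+1)$, and $\A_{k-1}$ is
the tilt of $\A_k$ at $T^{-k}E_l$.

The class of $F_k$ differs from that of $T^{-k_i}E_i$ by a multiple of $[E_l]$
which is bounded independently of $K$. So the central charge of $F_k$ stays in
the upper half plane along the path. By the second fact, the hearts $\A_k$
define a continuous lift, which ends with the heart $\A_{k_i-K}$.

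Since $E_l$ is exceptional, passing from $F_k$ to $F_{k-1}$ removes the part of
degree $1-k$ from $\Hom^\bullet(F_k,E_l)$ and leaves the rest unchanged. Hence
$\Hom^\bullet(F_{k_i-K},E_l)=0$. The cone of $F_{k_i-K}\to T^{-k_i}E_i$ lies in
the subcategory generated by $E_l$. Therefore $F_{k_i-K}\simeq T^{-k_i}E'_i$,
and the end of the lift has the heart and the central charge of
$\sigma(\E',v')$.
\end{proof}

\section{Wild matrices}\label{sec:wild}

Let $\alpha=(\alpha_1,\dots,\alpha_n)$ be a basis of a lattice with an integral
bilinear form $\chi$, such that $S=(s_{ij})=(\chi(\alpha_i,\alpha_j))$ is upper
triangular with $s_{ii}=1$. Put $I:=\chi+{}^t\chi$ and
$r_j(x):=x-I(x,\alpha_j)\alpha_j$. The braid group $\mathrm{Br}_n$ acts on such
bases by {\em mutations}. Its generator $\beta_i$ replaces
$(\alpha_i,\alpha_{i+1})$ by $(\alpha_{i+1},r_{i+1}\alpha_i)$. The two changes
of basis in Proposition \ref{prop:stokes} (iii) are $\beta_i^{\pm1}$.

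The Coxeter transformation $c:=r_n\cdots r_1$ has the matrix
$-{}^tS^{-1}S$. It depends only on $\chi$, and $\det(1-c)=\det(S+{}^tS)$. The
braid $\beta_{n-1}\cdots\beta_1$ sends $\alpha$ to
$(\alpha_2,\dots,\alpha_n,-c\alpha_1)$. So its $n$-th power, which is central,
sends $\alpha$ to $-c(\alpha)$.

\begin{defn}
The {\em diagram} of $S$ has the vertices $1,\dots,n$ and joins $i<j$ when
$s_{ij}\ne0$. We call $S$ {\em wild} if $I$ is indefinite on some connected
component with at least three vertices.
\end{defn}

For Milnor lattices, the following proposition is due to Ebeling \cite{E2}.

\begin{prop}\label{prop:wild}
A wild matrix can be mutated so that $|s_{12}|\ge3$ and
$(s_{1j},s_{2j})\ne(0,0)$ for some $j\ge3$.
\end{prop}

\begin{proof}
Any basis vector can be mutated to the last position without changing the
others. So we may restrict to a subset of the basis, and we assume that the
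diagram is connected. Mutations preserve connectedness, because they preserve a
partition into two mutually orthogonal subsets. It therefore suffices to find a
mutation of $S$ with some entry $|s_{ij}|\ge3$.

Suppose that there is none. We pass to a minimal subset of the basis on which
$I$ is indefinite, and call its size $n$ again. Then $I$ has exactly one
negative square. It is also nondegenerate, since a basis vector occurring in a
radical vector could be dropped. Thus $\det(1-c)<0$, and $c$ has a real
eigenvalue greater than one. Let $L_+\ne0$ be the sum of the generalized
eigenspaces of $c$ for the eigenvalues of modulus greater than one.

The orbit of $S$ is finite, so its stabilizer $G\subset\mathrm{Br}_n$ has finite
index. For $\beta\in G$ we have $\beta(\alpha)=g_\beta(\alpha)$ for a unique
isometry $g_\beta$ of $\chi$, and $g_\beta$ commutes with $c$. We obtain a
homomorphism
\[
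\nu:G\to\R,\qquad \nu(\beta):=\log\bigl|\det(g_\beta|_{L_+})\bigr| .
\]
Let $\tilde\nu:\mathrm{Br}_n\to\R$ be its transfer. Recall that
$\tilde\nu(\beta)$ is a sum of terms $\nu(\delta^{-1}\beta^k\delta)$, one for
each cycle of $\beta$ on $\mathrm{Br}_n/G$, where $k$ is the length of the
cycle. On the central braid above, $\tilde\nu$ takes the value
$[\mathrm{Br}_n:G]\log|\det(c|_{L_+})|>0$.

Now let $g$ be the isometry attached to $\delta^{-1}\beta_1^k\delta\in G$, and
put $\alpha':=\delta(\alpha)$. Then $g^2(\alpha')=\beta_1^{2k}(\alpha')$. So
$g^2$ fixes $\alpha'_3,\dots,\alpha'_n$ and acts by $(-r'_2r'_1)^k$ on the plane
spanned by $\alpha'_1,\alpha'_2$. There $r'_2r'_1$ has determinant one and trace
$(s'_{12})^2-2\in[-2,2]$. Hence all eigenvalues of $g$ have modulus one, and
$\tilde\nu(\beta_1)=0$. All the $\beta_i$ are conjugate, so $\tilde\nu=0$. This
is a contradiction.
\end{proof}

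\section{Collision theorem}\label{sec:collision}

The following theorem is the main tool for Theorem \ref{thm:stab}. The Stokes
matrix may have arbitrary complex entries here.

\begin{thm}\label{thm:collision}
Let $S$ be the Stokes matrix of a complete flat structure in some chamber. If
$s_{12}\notin[-2,2]$, then $s_{1j}=s_{2j}=0$ for all $j\ge3$.
\end{thm}

We first prepare a lemma. Put $\Delta:=\{t\in\C\mid|t|<1/4\}$ and
$\Delta^*:=\Delta\setminus\{0\}$.

\begin{lem}\label{lem:monomial}
Let $\theta\in\C\setminus\R$ and $\xi_0\in\C^*$. Let $F(t,\xi)$ be a meromorphic
function on $\Delta^*\times\C^*$ satisfying the following conditions$:$
\begin{itemize}
\item[(a)] for every $k\in\Z$, the function $F(t,t^k\xi)$ extends
meromorphically to $\Delta\times\C^*$,
\item[(b)] $F$ is holomorphic and nonzero at every point
$(e^\omega,\xi_0e^{-\theta\omega})$ with $e^\omega\in\Delta$.
\end{itemize}
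Then $F=\xi^mF_0(t)$ for an integer $m$ and a function $F_0$ of $t$ alone.
\end{lem}

\begin{proof}
Glue the surfaces $N_k:=\{(a_k,b_k)\in\C^2\mid a_kb_k\in\Delta\}$, $k\in\Z$, by
$a_{k+1}=b_k^{-1}$ and $b_{k+1}=a_kb_k^2$. We obtain a smooth surface $N$ with
the functions $t=a_kb_k$ and $\xi=t^ka_k$. The fiber $C:=\{t=0\}$ is a reduced
infinite chain of projective lines $C_k=\overline{\{b_k=0\}}$, and
$N\setminus C=\Delta^*\times\C^*$. By (a), $F$ is meromorphic on each
$N_k\setminus\{0\}$. By Levi's extension theorem it is meromorphic on $N$.

We claim that the divisor of $F$ is supported on $C$ in a neighborhood of $C$.
Otherwise it has a branch through a point of $C$ of the form $t=\zeta^p$,
$\xi=\zeta^{p'}e^{f(\zeta)}$, where $p\ge1$, $p'\in\Z$ and $f$ is holomorphic
near $\zeta=0$. The point $\zeta=e^\tau$ of this branch is one of the points in
(b) as soon as
\[
(p'+\theta p)\tau+f(e^\tau)-\log\xi_0\in2\pi\ii\,(\Z+\theta\Z).
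\]
Since $\theta\notin\R$, the right hand side is a lattice and $p'+\theta p\ne0$.
For $\re\tau\ll0$ the left hand side is a bounded perturbation of a linear
function. By Rouch\'e's theorem its values cover a half plane, which meets the
lattice. This contradicts (b) and proves the claim.

Let $o_k$ be the order of $F$ along $C_k$. The restriction of $t^{-o_k}F$ to
$C_k$ has the orders $o_{k\pm1}-o_k$ at the two nodes, and no other zero or
pole. Hence $o_k=o_0+mk$ for some $m\in\Z$. Since $\xi$ has order $k$ along
$C_k$, the function $F':=t^{-o_0}\xi^{-m}F$ is holomorphic near $C$.

A holomorphic function near $C$ is constant on $C$, so we may subtract this
constant and divide by $t$. Repeating this, we see that $F'$ is congruent to a
polynomial in $t$ modulo any power of $t$. Thus $\p F'/\p\xi$ vanishes to
infinite order along $C_0$, and hence identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collision}]
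Choose a point of the chamber with $u_1=0$, $u_2=t_0\in\Delta^*$ and $\im u_j>1$
for $j\ge3$. Write $t_0=e^{\omega_0}$. We let $u_2=t=e^\omega$ move in the
universal covering of $\Delta^*$, and keep the other coordinates fixed.

We use Proposition \ref{prop:stokes} (iv). Since $s_{12}^2\ne4$, the space of
solutions of \eqref{GM} is the direct sum of the common fixed space of $M_1,M_2$
and a plane. On this plane $M_1M_2$ has determinant one and trace $s_{12}^2-2$.
Its eigenvalues are therefore $q^{\pm1}$ with $|q|\ne1$. Write
$q=e^{2\pi\ii\theta}$, so that $\theta\notin\R$, and put
$H:=\diag(1,-1,0,\dots,0)$. Choose a fundamental solution $X(\lambda,\omega)$ of
\eqref{GM} with monodromy $q^H$ along the circle $|\lambda|=1/2$.

\medskip\noindent
{\bf The inner and the outer system:}\quad Put
\begin{align*}
G_1(\lambda,\omega)&:=X(\lambda,\omega)X(\lambda,\omega_0)^{-1},
&&1/2<|\lambda|\le\infty,\\
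G_2(\lambda,\omega)&:=X(\lambda,\omega)\lambda^{-\theta H},
&&|t|<|\lambda|<1,\\
G_3(y,\omega)&:=X(ty,\omega)X(t_0y,\omega_0)^{-1},&&|y|<2 .
\end{align*}
These matrices are single-valued, holomorphic and invertible. For $G_2$ this
follows from the choice of $X$. The other two are equal to $1$ at
$\omega=\omega_0$ and satisfy
\[
\p_\omega G_1=-\frac{tA_2}{\lambda-t}\,G_1,\qquad
\p_\omega G_3=\Bigl(A_1+A_2+\sum_{j\ge3}\frac{tyA_j}{ty-u_j}\Bigr)G_3 ,
\]
whose coefficients are holomorphic in the indicated domains. We also see that
$G_1(\infty,\omega)=1$. With $J(\lambda):=G_2(\lambda,\omega_0)$, $\lambda=ty$
and $\xi=e^{-\theta(\omega-\omega_0)}$, we have on the overlaps
\begin{equation}\label{gluing}
G_2=G_1J(\lambda),\qquad G_2=G_3J(t_0y)\,\xi^H .
\end{equation}
Comparing residues, we find $A_j(\omega)=P_jA_j(\omega_0)P_j^{-1}$, where
\begin{equation}\label{values}
P_1=G_3(0,\omega),\qquad P_2=G_3(1,\omega),\qquad
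P_j=G_1(u_j,\omega)\quad(j\ge3).
\end{equation}

\medskip\noindent
{\bf Making $\xi$ independent of $t$:}\quad
Let $\X\subset\P^1\times\P^1\times\Delta$ be the closure of $\{\lambda=ty\}$. It
is proper and flat over $\Delta$. It is covered by
\[
\X_1=\{|\lambda|>1/2\},\quad \X_2=\{|\lambda|<1,\ |y|>1\},\quad
\X_3=\{|y|<2\},
\]
and $\X_1\cap\X_3=\emptyset$. For $k\in\Z$, let $\mathcal V_k$ be the vector
bundle on $\X\times\C^*$ whose sections are triples of row vectors
$(g_1,g_2,g_3)$ on these open sets with
\[
g_2=g_1J(\lambda)\lambda^{-kH},\qquad g_2=g_3J(t_0y)\,y^{-kH}\xi^H .
\]
For $t\ne0$, replacing $g_2$ by $g_2\lambda^{kH}$ identifies $\mathcal V_k$ over
$(t,\xi)$ with $\mathcal V_0$ over $(t,t^k\xi)$. This does not change $g_1$ and
$g_3$.

By \eqref{gluing}, the rows of $(G_1,G_2,G_3)$ trivialize $\mathcal V_0$ over
each point $(e^\omega,e^{-\theta(\omega-\omega_0)})$. By Grauert's theorem the
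direct image of $\mathcal V_k$ on $\Delta\times\C^*$ is coherent. Evaluation of
$g_1$ at $\lambda=\infty$ maps it to $\mathcal O^n$. By base change, this map is
an isomorphism near each point with $t\ne0$ over which $\mathcal V_k$ is
trivial. Such points exist and the base is connected, so the map has a
meromorphic inverse on $\Delta\times\C^*$.

Compose this inverse with the evaluations at $y=0$, $y=1$ and $\lambda=u_j$. For
$k=0$ we obtain meromorphic matrices $P_j(t,\xi)$, which are holomorphic at the
points $(e^\omega,e^{-\theta(\omega-\omega_0)})$ and take the values
\eqref{values} there. For general $k$ we obtain meromorphic extensions of
$P_j(t,t^k\xi)$ to $\Delta\times\C^*$.

\medskip\noindent
{\bf The full twist:}\quad
Let $x_j$ span the image of $A_j(\omega_0)$, and put
\[
F_j(t,\xi):=\eta(e,P_jx_j)^2/\eta(P_jx_j,P_jx_j).
\]
By \eqref{psi}, the value of $F_j$ at $(e^\omega,e^{-\theta(\omega-\omega_0)})$
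is $\psi_j^2$, which is nonzero by completeness. So Lemma \ref{lem:monomial}
applies. It shows that $\omega\mapsto\omega+2\pi\ii$ multiplies $\psi_j^2$ by an
integral power of $q$.

Let $\kappa$ be the corresponding deck transformation of $\CC$. We may vary the
chosen point and translate it. So the holomorphic function
$\kappa^*\psi_j^2/\psi_j^2$ takes values in $q^\Z$ on an open set, and is
therefore constant. Thus $\kappa^*\psi_j=c_j\psi_j$ with constants $c_j\ne0$,
and $\kappa^*V=\diag(c_j)V\diag(c_j)^{-1}$. Consequently the Fuchsian systems
\eqref{GM} at the points $\kappa^k(u)$, $k\in\Z$, are all conjugate. By
Proposition \ref{prop:stokes} (iv), the squares of the entries of their Stokes
matrices do not depend on $k$.

On the other hand, by Proposition \ref{prop:stokes} (iii), their Stokes bases
are the bases $\beta_1^{2k}(Z_1,\dots,Z_n)$, $k\in\Z$. With the notation of
section \ref{sec:wild}, the first vector of such a basis is $(-r_2r_1)^kZ_1$.
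Write $Z_1=v_++v_-$ with eigenvectors $v_\pm$ of $r_2r_1$ for $q^{\pm1}$. These
eigenvectors are isotropic for $I$, while $Z_1$ is not, so both are nonzero. For
$j\ge3$ the number $q^kI(v_+,Z_j)+q^{-k}I(v_-,Z_j)$ is bounded in $k\in\Z$.
Hence $Z_j$ is orthogonal to $v_+$ and $v_-$, that is, to $Z_1$ and $Z_2$.
\end{proof}

Every mutation of a Stokes matrix is the Stokes matrix of some chamber.
Proposition \ref{prop:wild} and Theorem \ref{thm:collision} therefore give the
following.

\begin{cor}\label{cor:incomplete}
A flat structure with a wild integral Stokes matrix is not complete.\qed
\end{cor}

\section{Non-existence of global flat structures}\label{sec:main}

In subsections \ref{ssec:charts} and \ref{ssec:domain} we make the two
expectations precise. The main theorems are stated in subsection
\ref{ssec:main} and applied in subsection \ref{ssec:appl}.

\subsection{Asymptotic charts}\label{ssec:charts}\hfill

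Fix a germ of a flat structure of rank $n$ and a category $\T$ as in section
\ref{sec:prep}.

\begin{defn}
Let $u^0\notin\D$ be a point of a chamber. A {\em marking} at $u^0$ is a pair
$(\E,\ell)$. Here $\E$ is a full exceptional collection whose Euler matrix is
the Stokes matrix of the chamber, and $\ell=(\ell_j)$ is a choice of branches of
$\log\psi_j$ near $u^0$.
\end{defn}

By \eqref{asymptotic}, for large $R$ a marking determines branches
\begin{equation}\label{wR}
w^R_j(u):=\log Z_j(Ru)=Ru_j-\tfrac d2\log R+\ell_j(u)+o(1)
\end{equation}
on a small ball $U$ around $u^0$. The maps $R^{-1}w^R$ converge uniformly to the
identity. So, after shrinking $U$, we obtain open embeddings
\[
R\cdot U\longrightarrow\Stab(\T),\qquad Ru\longmapsto\sigma(\E,w^R(u)),
\]
under which the central charge of $E_j$ is $Z_j$. We call them the
{\em asymptotic charts} of the marking. Their images lie in one connected
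component, denoted by $\Stab^\circ(\T)$.

\begin{rem}
These charts are forced by a weak requirement. Suppose that $\sigma_R$ is a
continuous family of stability conditions with central charges
$E_j\mapsto Z_j(Ru^0)$, and that the $E_j$ are semistable for all large $R$.
Their phases are continuous in $R$, so $\sigma_R=\sigma(\E,w^R(u^0))$ for some
$\ell$. For a singularity, the requirement is that the Lefschetz thimbles be
semistable when the critical values are far apart.
\end{rem}

\subsection{The expanded symmetric domain}\label{ssec:domain}\hfill

Let $L$ be a lattice with a nondegenerate symmetric form $(\ ,\ )$ having two
positive and $n-2\ge2$ negative squares. Let $\B$ be one of the two components
of
\[
\{x+\ii\,y\in L_\C\mid x,y\text{ span a positive definite plane in }L_\R\}.
\]
For $L=K_0(\T_W)$ with the form $-(\chi+{}^t\chi)$, this set is the domain of
\cite{KST}. Let $\Gamma\subset O(L)$ be a subgroup of finite index which
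preserves $\B$ and contains the reflection in a vector of negative norm. A
{\em real hyperplane} is the orthogonal complement in $L_\C$ of a nonzero real
vector.

Consider a flat structure on an open subset of $\B$. We call it
{\em compatible} if its intersection form is $(\ ,\ )$ and its Euler field is a
constant multiple of the radial field. Take a point $p$ where the $u_i$ are
distinct, and a small ball $\Omega$ around $p$ in a hypersurface transverse to
$e$. Since $e\psi_i=0$, the formulas \eqref{canonical} extend the flat structure
to $\Omega\times\C$, with $e=\p_\lambda$ and canonical coordinates
$u_i+\lambda$.

Let $\Y$ be the universal covering of the complement of the $n$ disjoint
hypersurfaces $u_i+\lambda=0$. The fibers of $\Y\to\Omega$ are connected, and we
call them {\em leaves}. Since $g$ is flat, the inclusion of a neighborhood of
$p$ into $L_\C$ continues to a local isometry
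\[
\Phi:\Y\longrightarrow L_\C ,
\]
the {\em period map}. It sends $\Eu$ to a multiple of the radial field, so the
deck transformations act through $O(L_\C)$. We say that the {\em monodromy is
real} if, for some $p$, they act through $O(L_\R)$.

\subsection{The main theorems}\label{ssec:main}\hfill

\begin{thm}\label{thm:stab}
Let $(\E,\ell)$ be a marking. Suppose that the complement of a proper analytic
subset of $\Stab^\circ(\T)$ carries a flat structure which induces the given one
in the asymptotic charts for all large $R$. Then the given flat structure is
complete.

In particular, if the Euler matrix of $\E$ is wild, no such extension exists,
whichever flat structure with this Stokes matrix is given.
\end{thm}

\begin{thm}\label{thm:domain}
Let $A\subset\B$ be a $\Gamma$-invariant proper analytic subset.
\begin{itemize}
\item[(i)] There is no $\Gamma$-invariant compatible flat structure with real
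monodromy on $\B\setminus A$.
\item[(ii)] If $A$ is a locally finite union of real hyperplanes, for instance
the union of the mirrors of $\Gamma$, then there is no $\Gamma$-invariant
compatible flat structure on $\B\setminus A$ at all.
\end{itemize}
\end{thm}

The proof of Theorem \ref{thm:domain} uses only a germ of the flat structure and
the assumption that its unit field extends to a $\Gamma$-invariant holomorphic
vector field on $\B\setminus A$.

\subsection{Singularities, quivers and Fano manifolds}\label{ssec:appl}\hfill

\begin{cor}\label{cor:examples}
In each of the following cases the Euler matrix is wild, so that the flat
structure of the asymptotic charts does not extend to $\Stab^\circ(\T):$
\begin{itemize}
\item[(a)] the twenty two categories $\T_W$ with the collections of \cite{KST},
\item[(b)] the Fukaya--Seidel category of an isolated hypersurface singularity
which is neither simple nor simple elliptic, with a distinguished collection of
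thimbles$;$ this includes $f_W$ for every $W$ with $\varepsilon_W<0$,
\item[(c)] the derived category of a connected wild acyclic quiver with at least
three vertices, with the collection of simple modules,
\item[(d)] the derived category of a Fano manifold of dimension at least two,
with any full exceptional collection.
\end{itemize}
\end{cor}

\begin{proof}
In (a) the diagram is connected and the form has two negative squares
\cite{KST}. In (b) the diagram is connected, and the form is semi-definite only
for simple and simple elliptic singularities \cite{AGV}. Case (c) is clear.

In (d) the Coxeter transformation is, up to sign and inversion, multiplication
by the canonical bundle. It has a Jordan block of size at least three, which
belongs to some component of the diagram. On a semi-definite component, $c$ is
the identity on the radical and preserves a definite form on the quotient. So
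its Jordan blocks there have size at most two.
\end{proof}

Markings do exist in the cases of interest. The Stokes matrix of a primitive
form is the Euler matrix of the thimbles. For the fourteen exceptional systems
it is also the Euler matrix of a collection in $\T_{W^*}$, where $W^*$ is the
dual system \cite[subsection 5.5]{KST}. For the quantum cohomology of projective
spaces and Grassmannians, see \cite{G1,GGI}. Thus, for example, the quantum
cohomology of $\P^2$ does not extend from the asymptotic charts to
$\Stab^\circ(D^b(\P^2))$. For simple and simple elliptic singularities the
obstruction vanishes with the usual primitive forms, because the
Lyashko--Looijenga map is a covering over the configuration space (see
\cite{HR}).

\begin{cor}\label{cor:fourteen}
Let $\W$ be the Weyl group of one of the fourteen exceptional unimodular
singularities. There is no compatible flat structure on $\B/\W$, nor on the
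complement of the discriminant. The primitive vector field, transported by the
period map to a neighborhood of the Coxeter eigenvector, does not extend to a
$\W$-invariant meromorphic vector field on $\B$.
\end{cor}

\begin{proof}
The group $\W$ is the monodromy group of the singularity and has finite index in
$O(L)$ \cite{E1}. So the first statement follows from Theorem \ref{thm:domain}
(ii). The period map of the primitive form carries its flat structure to a
compatible one, after rescaling $\eta$, and the monodromy is $\W$
\cite[section 5]{S1}. The second statement follows from Theorem
\ref{thm:domain} (i) and the sentence after that theorem.
\end{proof}

Theorem \ref{thm:domain} (ii) also applies to the numerical Grothendieck group
of a projective K3 surface of Picard number at least two. There the complement
of the mirrors in $\B$ is covered by Bridgeland's component of the space of
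stability conditions \cite{B4}.

\section{Proof of Theorems \ref{thm:stab} and \ref{thm:domain}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:stab}}\hfill

Let $P(\sigma)$ be the characteristic polynomial of $\Eu\circ$ for the assumed
flat structure. It is holomorphic on the complement of a proper analytic subset
of $\Stab^\circ(\T)$. Identities involving $P$ are understood wherever it is
defined. The identity theorem applies to them, since a proper analytic subset
does not disconnect a manifold.

Call a marking $(\E,\ell)$ {\em good} if, for $u$ in a fixed neighborhood of its
base point and all large $R$, we have $\sigma(\E,w^R(u))\in\Stab^\circ(\T)$ and
\begin{equation}\label{good}
P\bigl(\sigma(\E,w^R(u))\bigr)=\prod_j(\lambda-Ru_j).
\end{equation}
The given marking is good. We shall carry it to a neighborhood of $\D$ and then
around $\D$.

\medskip\noindent
{\bf Moving inside a chamber:}\quad
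Continue $\ell$ along a path in a chamber which avoids $\D$. Cover the path by
finitely many small balls. For large $R$ the left hand side of \eqref{good} is
defined on each ball, and the identity passes from one ball to the next. So the
marking stays good.

\medskip\noindent
{\bf Crossing a wall:}\quad
Let $u^*,i,l,m$ be as in Proposition \ref{prop:stokes} (iii). The wall cuts a
small ball $U$ around $u^*$ into $U_\pm=\{\pm\im(u_{i+1}-u_i)>0\}$. Suppose that
$(\E,\ell)$ is good on $U_+$. Extend $\ell$ and $w^R$ to $U$; then \eqref{wR}
holds uniformly on $U$. By Proposition \ref{prop:stokes} (iii), $(\E',\ell)$ is
a marking on $U_-$, and the logarithms of its Stokes basis are $w^R(u)'$. We
show that it is good.

Fix a small $\epsilon>0$. Since $R^{-1}w^R$ converges uniformly to the identity,
$w^R$ has a holomorphic inverse $u^R$ on the ball $B_R$ of radius $\epsilon R$
around $Ru^*$ when $R$ is large. On $B_R$, the quantities $\re(w_m-w_l)$ and
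$|\im(w_j-w_k)|$ for $j<k$, $(j,k)\ne(i,i+1)$, are bounded below by a positive
multiple of $R$. Fix a large $K$ as in Lemma \ref{lem:wall}, and consider the
convex sets
\[
B_R^\pm:=\{w\in B_R\mid\pm\im(w_{i+1}-w_i)>\pi(K-1)\}.
\]
Then $\sigma(\E,w)$ is defined on $B_R^+$, and $\sigma(\E',w')$ is defined on
$B_R^-$. A fixed small ball in $U_\pm$, close to $u^*$ and with closure off the
wall, is mapped by $w^R$ into $B_R^\pm$ for all large $R$.

By goodness and the identity theorem,
\[
P\bigl(\sigma(\E,w)\bigr)=\prod_j\bigl(\lambda-Ru^R_j(w)\bigr)
\qquad\text{on }B_R^+ .
\]
For large $R$ the ball $B_R$ contains a segment as in Lemma \ref{lem:wall},
running from $B_R^+$ to $B_R^-$. The central charge is a local isomorphism. So
the lemma shows that $\sigma(\E,w)$ continues analytically along this segment to
$\sigma(\E',w')$. The right hand side above is holomorphic on all of $B_R$.
Hence it equals $P(\sigma(\E',w'))$ near the end of the segment, and then on
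$B_R^-$. This means that $(\E',\ell)$ is good on $U_-$.

\medskip\noindent
{\bf Going around $\D$:}\quad
Suppose that $\D\ne\emptyset$. Being invariant under rotations, $\D$ meets a
chamber. Choose a smooth point of $\D$ in this chamber, and let
$\mathbf m\in\Z^n$ be the vector of the orders of the $\psi_j$ along $\D$ there.
Then $\mathbf m\ne0$.

Join the given base point to a point near the chosen one by a path in
$\CC\setminus\D$ which crosses finitely many walls, transversally and one at a
time. By the two steps above we obtain a good marking $(\E,\ell)$ at its end.
Going once around $\D$ inside the chamber, we find that
$(\E,\ell+2\pi\ii\,\mathbf m)$ is good as well. The second marking replaces
$w^R$ by $w^R+2\pi\ii\,\mathbf m$.

For $u$ near the base point of these markings and large $R$, define $\tilde u$
by
\[
w^R(\tilde u)=w^R(u)+2\pi\ii\,\mathbf m .
\]
Then $\tilde u\to u$ uniformly as $R\to\infty$. Apply \eqref{good} to the first
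marking at $\tilde u$ and to the second at $u$. For generic $u$ this gives
$\prod_j(\lambda-R\tilde u_j)=\prod_j(\lambda-Ru_j)$. The $u_j$ are distinct and
$\tilde u$ is close to $u$, so $\tilde u=u$. Hence $\mathbf m=0$, a
contradiction.

Thus the flat structure is complete. The last statement of the theorem follows
from Corollary \ref{cor:incomplete}.\qed

\subsection{Proof of Theorem \ref{thm:domain}}\hfill

We first prepare two lemmas. For $\varphi=x+\ii\,y$ put
$\rho(\varphi):=(x,x)(y,y)-(x,y)^2$. Let $\Sigma$ be the set of $\varphi$ for
which $x,y$ span a plane on which the form is positive semi-definite of rank
one. Such a plane has a basis $x_0,v$ with Gram matrix $\diag(1,0)$. So at
$\varphi\in\Sigma$ the differential $d\rho$ is a nonzero multiple of the
variation of $(v,v)$. Thus $\Sigma$ is a smooth real hypersurface, and its
tangent space at $\varphi$ contains the complex hyperplane $v^\perp$. If $N$ is
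a small ball around a point of $\Sigma\cap\p\B$, then
$N\cap\B=N\cap\{\rho>0\}$, and this set is connected.

At a point of $\p\B\setminus\Sigma$, either $x$ and $y$ are dependent or they
span a totally isotropic plane. As $n\ge4$, these points lie in finitely many
submanifolds of real codimension at least three. Finally, every point of $\p\B$
is a limit of points for which the span of $x,y$ contains a negative vector.
Hence $\B$ is the interior of its closure.

\begin{lem}\label{lem:tangent}
Let $N$ be a ball as above, and let $\tilde e$ be a holomorphic vector field on
$N$. Suppose that it agrees on $(N\cap\B)\setminus A$ with a $\Gamma$-invariant
vector field on $\B\setminus A$. Then all complex multiples of $\tilde e$ are
tangent to $\Sigma\cap N$.
\end{lem}

\begin{proof}
Let $\alpha\in L$ be a negative vector whose reflection lies in $\Gamma$. By
Borel's density theorem the orbit $\Gamma\alpha$ is infinite. So it is
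unbounded, and its directions accumulate at some isotropic line. A lattice in a
connected semisimple Lie group without compact factors acts minimally on each
flag manifold \cite[Lemma 8.5]{Mo}. Hence the directions of $\Gamma\alpha$
accumulate at every real isotropic line.

Let $\varphi=c_1x_0+c_2v\in\Sigma\cap N$, with $x_0,v$ as above and
$c_1,c_2\in\C$. Choose real multiples $\alpha_k$ of vectors in $\Gamma\alpha$
with $\alpha_k\to v$. Choose $f\in L_\R$ with $(f,v)=1$ and $(f,x_0)=(f,f)=0$,
and put
\[
x_k:=x_0-\frac{(x_0,\alpha_k)}{(f,\alpha_k)}f,\qquad
v_k:=\alpha_k-\frac{(\alpha_k,\alpha_k)}{(f,\alpha_k)}f .
\]
These vectors are orthogonal to $\alpha_k$ and to each other. They converge to
$x_0$ and $v$, and have the positive norms $1$ and $-(\alpha_k,\alpha_k)$. So
for large $k$ the point $\varphi_k:=c_1x_k+c_2v_k$ lies in $N\cap\B$ and is
fixed by the reflection in $\alpha_k$. Near $\varphi_k$ the field $\tilde e$ is
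invariant under this reflection, whence $(\tilde e(\varphi_k),\alpha_k)=0$. In
the limit we get $\tilde e(\varphi)\in v^\perp$.
\end{proof}

On $\B$ we have $(\varphi,\bar\varphi)^2-|(\varphi,\varphi)|^2=4\rho>0$. So,
where $(\varphi,\varphi)\ne0$, we can define $b(\varphi)>0$ by
\[
\cosh b(\varphi)=(\varphi,\bar\varphi)/|(\varphi,\varphi)| .
\]
The right hand side is invariant under $O(L_\R)$ and under scalars.

\begin{lem}\label{lem:superharmonic}
The function $b$ is superharmonic along every holomorphic curve. If it is
constant along a connected curve, then the curve lies in a line through the
origin.
\end{lem}

\begin{proof}
Locally we may rescale the curve $\varphi(\lambda)$ so that
$(\varphi,\varphi)=1$. Put $\mu:=(\varphi,\bar\varphi)=\cosh b$. The derivative
$\dot\varphi$ is orthogonal to $\varphi$. So
$\dot\varphi=a(\bar\varphi-\mu\varphi)+\zeta$, where $a\in\C$ and $\zeta$ is
orthogonal to $\varphi$ and $\bar\varphi$. We compute
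\[
\p_\lambda\mu=a(1-\mu^2),\qquad
\p_\lambda\p_{\bar\lambda}\mu=|a|^2\mu(\mu^2-1)+(\zeta,\bar\zeta),
\]
and therefore
\[
\p_\lambda\p_{\bar\lambda}b
=\frac{\p_\lambda\p_{\bar\lambda}\mu}{(\mu^2-1)^{1/2}}
-\frac{\mu\,|\p_\lambda\mu|^2}{(\mu^2-1)^{3/2}}
=\frac{(\zeta,\bar\zeta)}{(\mu^2-1)^{1/2}} .
\]
The orthogonal complement of a positive plane is negative definite, so this is
$\le0$. If $b$ is constant, then $a=0$ and $\zeta=0$.
\end{proof}

Now suppose that a compatible flat structure is given whose unit field $e$ is
$\Gamma$-invariant and holomorphic on $\B\setminus A$. Let $\Phi:\Y\to L_\C$ be
its period map at a point $p$.

\medskip\noindent
{\bf The period map stays in $\B$:}\quad
Let $\Y_0$ be the component of $\Phi^{-1}(\B)$ containing the initial copy of
$\Omega\times\{0\}$. By the identity theorem, $\Phi_*\p_\lambda=e$ on
$\Y_0\setminus\Phi^{-1}(A)$. The set $\Phi^{-1}(\p\B\setminus\Sigma)$ has real
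dimension at most $2n-3$, while $\Omega$ has real dimension $2n-2$. So almost
every leaf avoids this set.

We claim that such a leaf $\Lambda$ lies in $\Y_0$. Otherwise $\Lambda\cap\Y_0$
has a boundary point $p'$ in $\Lambda$, and $\Phi(p')\in\Sigma\cap\p\B$.
Identify a neighborhood of $p'$ with a small ball $N$ by $\Phi$. As $N\cap\B$ is
connected, it lies in $\Y_0$. So Lemma \ref{lem:tangent} applies to
$\tilde e=\Phi_*\p_\lambda$, and shows that $\Lambda$ stays in $\Sigma$ near
$p'$. This is impossible, since $p'$ is a limit of points of $\Lambda\cap\Y_0$.

Hence $\Y_0$ is dense in $\Y$. Since $\Phi$ is open and $\B$ is the interior of
its closure, we get $\Phi(\Y)\subset\B$ and $\Y_0=\Y$.

\medskip\noindent
{\bf Proof of (i):}\quad
Suppose that the monodromy at $p$ is real. Choose a leaf on which $(\Phi,\Phi)$
does not vanish identically. Both $(\Phi,\Phi)$ and $b\circ\Phi$ are invariant
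under the deck transformations. So, by Lemma \ref{lem:superharmonic},
$b\circ\Phi$ descends to a positive superharmonic function on the complement of
a closed countable subset of the $\lambda$-plane. Such a subset is polar and
hence removable, and a positive superharmonic function on $\C$ is constant.

By Lemma \ref{lem:superharmonic} again, the leaf is mapped into a line through
the origin. Thus $e$ and $\Eu$ are proportional along it. By \eqref{canonical}
the canonical coordinates all coincide there, a contradiction.

\medskip\noindent
{\bf Proof of (ii):}\quad
We show that the monodromy is real, so that (i) applies. The deck group is
generated by meridians of the hypersurfaces $u_i+\lambda=0$. On the local double
covering $s^2=u_i+\lambda$, the $i$-th term of $g$ in \eqref{canonical} becomes
$4\psi_i^2ds^2$. So $g$ is holomorphic and nondegenerate there, and each branch
of $\Phi$ extends to a local isometry across $s=0$. The meridian acts by an
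involution $r\in O(L_\C)$ which fixes the hypersurface $\Phi(\{s=0\})$
pointwise.

This hypersurface lies in $\B$, again because $\B$ is the interior of its
closure. The field $e$ has a pole along it, since $e(s)=1/(2s)$. So it is
contained in $A$, and hence in a real hyperplane. Therefore $r$ is the
orthogonal reflection in that hyperplane, and $r\in O(L_\R)$.\qed

\end{document}
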